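\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
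\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[Pathwise solutions to stochastic CH-NS equations]
{Stochastic Cahn-Hilliard-Navier-Stokes equations with moving contact lines: Singular potentials, pathwise uniqueness, strong Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Cahn-Hilliard-Navier-Stokes equations, dynamic boundary condition, singular potential, pathwise uniqueness, strong Markov property.}
\subjclass[2020]{35Q35, 76D05, 35R60, 60H15}

\begin{document}
\begin{abstract}
We study the Cahn-Hilliard-Navier-Stokes equations with multiplicative noise, a generalized Navier boundary condition and a dynamic boundary condition. The bulk and wall potentials are arbitrary semiconvex functions bounded from below, with no growth or domination condition. The logarithmic and double obstacle potentials are included. In 2D and 3D we construct global martingale weak solutions for every surface diffusion coefficient $\gamma\geq0$, which covers the original boundary conditions of Qian, Wang and Sheng. In 2D with $\gamma>0$ we prove pathwise uniqueness, left open by Gao, Qiu and Wang even for polynomial potentials. The solution then exists on any given stochastic basis, satisfies the energy equality and is a strong Markov process. The uniqueness proof combines variations along volume preserving flows with an endpoint trace estimate for the Stokes system.
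\end{abstract}
\maketitle

\section{Introduction}

The Cahn-Hilliard-Navier-Stokes (CH-NS) equations are a diffuse interface model for two incompressible immiscible fluids. We consider them under a random force, in a smooth bounded domain $\D\subset\R^d$, $d=2,3$:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
du+\big((u\cdot\nabla)u-{\rm div}(2D(u))+\nabla p-\mu\nabla\phi\big)dt=h(u,\nabla\phi)d\W,\\
\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\\
\mu=-\Delta\phi+F'(\phi),\qquad \nabla\cdot u=0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$, the phase parameter $\phi$ and the chemical potential $\mu$. The symmetric part of $\nabla u$ is $D(u)$, and $\W$ is a cylindrical Wiener process. Thermodynamics leads to the logarithmic potential
\begin{equation}\label{log}
F(s)=c_0[(1+s)\ln(1+s)+(1-s)\ln(1-s)]-c_1s^2,\qquad |s|\leq1,
\end{equation}
which keeps $\phi$ in the physical range $[-1,1]$. Its polynomial approximations do not.

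The line along which the interface meets the wall $\Gamma=\partial\D$ must be allowed to move. Following Qian, Wang and Sheng \cite{QWS}, we impose on $\Gamma$
\begin{equation}\label{bc}
\left\{\begin{array}{l}
u\cdot\nn=0,\qquad 2(D(u)\nn)_\tau+u_\tau=\K\nabla_\tau\phi,\\
\partial_\nn\mu=0,\qquad \partial_t\phi+u_\tau\cdot\nabla_\tau\phi=-\K,\\
\K=-\gamma\Delta_\tau\phi+\partial_\nn\phi+G'(\phi).
\end{array}\right.
\end{equation}
Here $\nn$ is the outer normal, the index $\tau$ marks tangential components and operators, $G$ is the wall energy and $\gamma\geq0$ is the surface diffusion coefficient. The model of \cite{QWS} has $\gamma=0$. The pair $(\mu,\K)$ is the variational derivative of the free energy
\begin{equation}\label{free}
\cE(\phi)=\int_\D\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)dx+\int_\Gamma\Big(\frac\gamma2|\nabla_\tau\phi|^2+G(\phi)\Big)dS,
\end{equation}
and the mean value $\mean{\phi}=|\D|^{-1}\int_\D\phi\,dx$ is conserved.

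For $h=0$ and $\gamma>0$, global weak solutions were constructed by Gal, Grasselli and Miranville \cite{GGM}, for regular or singular $F$ and regular $G$. Gal, Grasselli and Wu \cite{GGW} allowed different densities. In a 2D channel, Ding, Li and Yan \cite{DLY} studied global strong solutions with surface diffusion, and Ding, Li, Lin and Yan \cite{DLLY} obtained local strong solutions for $\gamma=0$ and the quartic potential. Uniqueness of 2D weak solutions is known under other boundary conditions. Giorgini, Miranville and Temam \cite{GMT} proved it for \eqref{log} with no-slip and Neumann conditions, and Giorgini and Knopf \cite{GK} for regular potentials with a fourth order equation on the wall. For the stochastic Cahn-Hilliard equation with a dynamic boundary condition and no flow, see Metzger \cite{Me}.

The stochastic problem \eqref{sys}-\eqref{bc} was introduced by Gao, Qiu and Wang \cite{GQW}, which is the work closest to ours. For $\gamma=1$ and $C^2$ potentials, $F$ of at most quartic and $G$ of polynomial growth, they obtained martingale weak solutions and an almost sure Markov selection. They left open both uniqueness and the existence of a pathwise solution in 2D, because of the coupling through $\K\nabla_\tau\phi$ and $u_\tau\cdot\nabla_\tau\phi$.

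We keep the noise of \cite{GQW} and let $F,G$ be any lower semicontinuous semiconvex functions which are bounded from below and finite near the origin. We prove the following.

(a) For $d=2,3$ and all $\gamma\geq0$ there is a global martingale weak solution. No moment of the initial law is required (Theorem \ref{thmE}).

(b) For $d=2$ and $\gamma>0$, pathwise uniqueness holds among all weak solutions. The solution exists on any stochastic basis, is continuous in the energy space and satisfies the energy equality (Theorem \ref{thmU}).

(c) In the setting of (b), the solution is a strong Markov process whose law depends continuously on the initial state (Theorem \ref{thmM}). No selection, exceptional times or auxiliary variables are needed.

To our knowledge, (a) for $\gamma=0$ and the uniqueness in (b) are new even when $h=0$. We do not obtain uniqueness for $\gamma=0$. Nor do we obtain it for $d=3$, where the system contains the Navier-Stokes equations, and we do not revisit the 3D Markov selection.

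For singular potentials the energy estimate for the difference of two solutions is not available. Moreover, as Miranville and Zelik \cite{MZ} showed without flow, $\phi$ can reach the singular values on the wall, and the formula for $\K$ then holds only as a variational inequality. We adopt their point of view. As in \cite{GMT}, we also estimate differences below the energy level. The new difficulty is that at this level the velocity has no trace, while its trace drives the equation on the wall. The strategy is the following.

$\bullet$ We test the variational inequality with $\phi$ composed with volume preserving flows, which leave $\int_\D F(\phi)dx$ unchanged. These classical inner variations give a formula for the capillary force which contains neither $F$ nor $\partial_\nn\phi$. They also give tangential second derivatives of $\phi$.

$\bullet$ A comparison function bounds $G'(\phi)$ in $L^2(\Gamma)$ without any relation between $F$ and $G$.

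$\bullet$ An anisotropic product estimate shows that, in 2D, the difference of the forces acting on two solutions is controlled in $L^{4/3}_t(\rH^{3/2})'$ by low order norms. No second normal derivative of $\phi$ is used.

$\bullet$ By duality and a multiplier theorem, such a force controls the trace of the velocity in $L^{4/3}_tL^2(\Gamma)$. This is exactly what the equation on the wall requires.

$\bullet$ For existence, we project the bulk and wall equations together in $H^{-1}\times L^2(\Gamma)$. This avoids the obstruction to Galerkin schemes described in \cite[Remark 3.2]{GQW}. The limit is identified through convergence of the energies in the sense of Mosco; see \cite{St} for a recent use of this notion in a related model.

Section 2 contains the notation and the variational setting. Section 3 proves (a), and section 4 proves (b) and (c). The known results which we use are listed in the Appendix. Section 6 proves two auxiliary results, on the variational inequality and on the Stokes system.

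\section{Preliminaries}

We write $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\D)$, and $\|\cdot\|_\Gamma$, $(\cdot,\cdot)_\Gamma$ for those of $L^2(\Gamma)$. A function and its trace have the same name. The notation $L^p_tY$ stands for $L^p(0,T;Y)$ with $T<\infty$ arbitrary.

Let $\rL^2$ be the space of divergence free fields $v\in L^2(\D)^d$ with $v\cdot\nn=0$. Put $\rH^s=H^s(\D)^d\cap\rL^2$ and $\cV=C^\infty(\overline\D)^d\cap\rL^2$. The Leray projection is bounded on each $H^s$, $s\geq0$, so $\cV$ is dense in $\rH^s$. By Korn's inequality, the form
$$a_0(u,v)=2(D(u),D(v))+(u,v)_\Gamma$$
is coercive on $\rH^1$. The associated positive self-adjoint operator on $\rL^2$ is denoted by $A_0$.

Let $V=\{\phi\in H^1(\D):\phi|_\Gamma\in H^1(\Gamma)\}$ if $\gamma>0$, and $V=H^1(\D)$ if $\gamma=0$. Set
\begin{gather*}
q(\phi,\chi)=(\nabla\phi,\nabla\chi)+\gamma(\nabla_\tau\phi,\nabla_\tau\chi)_\Gamma,\qquad q(\phi)=q(\phi,\phi),\\
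\|\phi\|_V^2=q(\phi)+\mean{\phi}^2,\qquad |\phi|_0^2=\|\phi\|^2+\|\phi\|_\Gamma^2.
\end{gather*}
Smooth functions are dense in $V$, and $V$ embeds compactly in $V^0=L^2(\D)\times L^2(\Gamma)$. A dot, as in $\dot V$, indicates the subspace of elements with zero mean over $\D$.

Let $\dot H^{-1}=\{\ell\in(H^1(\D))':\ell(1)=0\}$, with norm $\|\nabla\mathcal N\ell\|$, where $\mathcal N$ is the inverse of $-\Delta$ with the Neumann condition. Put $\HH=\dot H^{-1}\times L^2(\Gamma)$. We regard $\dot V$ as a dense subspace of $\HH$ through $\chi\mapsto(\chi,\chi|_\Gamma)$. The two chemical potentials are stored in the single element $\xi=(-\Delta\mu,\K)\in\HH$, so that
$$(\xi,\chi)_\HH=(\mu,\chi)+(\K,\chi)_\Gamma\quad(\chi\in\dot V),\qquad\|\xi\|_\HH^2=\|\nabla\mu\|^2+\|\K\|_\Gamma^2.$$
This determines $\mu$ up to a constant, which does not enter the evolution equations. For $\chi\in\dot V$ we have $\|\chi\|^2\leq\|\nabla\chi\|\|\nabla\mathcal N\chi\|$, and hence
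\begin{equation}\label{ehr}
\|\chi\|_\HH\leq C|\chi|_0,\qquad |\chi|_0^2\leq\eps q(\chi)+C_\eps\|\chi\|_\HH^2.
\end{equation}
The transport terms are collected in $b(v,\phi)=(v\cdot\nabla\phi,v\cdot\nabla_\tau\phi)$. For smooth $\chi$ with zero mean,
\begin{equation}\label{b}
\begin{gathered}
(b(v,\phi),\chi)_\HH=-(\phi v,\nabla\mathcal N\chi)+(\nabla_\tau\phi,\chi v)_\Gamma,\\
|(b(v,\phi),\chi)_\HH|\leq C\|v\|_{H^1}\|\phi\|_{H^1}\|\chi\|_{C^1},
\end{gathered}
\end{equation}
by the duality between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. We use \eqref{b} as a definition for all $v\in\rH^1$ and $\phi\in H^1(\D)$.

A stochastic basis $(\Omega,\cF,\{\cF_t\},\mathbb P,\W)$ satisfies the usual conditions and carries an $\{\cF_t\}$-cylindrical Wiener process $\W$ on a separable Hilbert space $\mathcal H$. The paths of $\W$ are continuous in a larger Hilbert space $\mathcal H_0$. The Hilbert-Schmidt norm is $\|\cdot\|_{L_2}$. Our assumptions are:

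\smallskip
\noindent${\bf A}_1$. $h$ takes values in $L_2(\mathcal H;\rL^2)$, and for $u_i\in\rL^2$, $\phi_i\in H^1(\D)$,
$$\|h(u_1,\nabla\phi_1)-h(u_2,\nabla\phi_2)\|_{L_2}\leq C(\|u_1-u_2\|+\|\nabla\phi_1-\nabla\phi_2\|).$$
${\bf A}_2$. $F,G:\R\to[0,\infty]$ are lower semicontinuous and finite near $0$. For some $\lambda\geq1$, the functions $F(s)+\frac\lambda2s^2$ and $G(s)+\frac\lambda2s^2$ are convex.
\smallskip

Assumption ${\bf A}_1$ is that of \cite{GQW}, once the gradient part of $h$ is absorbed in the pressure. Up to additive constants, ${\bf A}_2$ covers the potentials of \cite{GQW}, the potential \eqref{log}, the double obstacle potential, and $(1-s^2)^{-a}$ with $a>0$. Potentials are extended by $+\infty$ outside their domains.

Let $I$ be the interior of the interval $\{F<\infty\}$. We define the total energy and the state space by
$$E(u,\phi)=\tfrac12\|u\|^2+\cE(\phi),\qquad\bS=\{(u,\phi)\in\rL^2\times V:\cE(\phi)<\infty,\ \mean{\phi}\in I\}.$$
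The condition $\mean\phi\in I$ excludes only the constant pure phases. The set $\bS$ is a Borel subset of $\XX=(\rH^1)'\times V^0$, and closed balls of $\rL^2\times V$ are compact in $\XX$. Note that
\begin{equation}\label{mass}
\text{every $m\in I$ is the mean of a smooth function with finite energy.}
\end{equation}
Indeed, take $m\zeta/\mean\zeta$, where $\zeta\in C_c^\infty(\D)$, $0\leq\zeta\leq1$, and $\mean\zeta$ is close to $1$.

The formulas for $\mu$ and $\K$ are understood as follows.

\begin{definition}\label{defVI}
For $\phi\in V$ and $\xi\in\HH$, we write $\xi\in\partial\cE(\phi)$ if $\cE(\phi)<\infty$ and
\begin{equation}\label{VI}
\cE(\chi)\geq\cE(\phi)+(\xi,\chi-\phi)_\HH+\tfrac12q(\chi-\phi)-\lambda|\chi-\phi|_0^2\qquad\text{for all }\chi\in\phi+\dot V.
\end{equation}
\end{definition}

\begin{remark}\label{remVI}
The difference $J(\chi)$ of the two sides of \eqref{VI} is convex and vanishes at $\phi$. Thus $J(\chi)\geq\eps^{-1}J(\phi+\eps(\chi-\phi))$ for $0<\eps<1$. Letting $\eps\to0$, we see that it suffices to check \eqref{VI} with its last two terms replaced by $-C\|\chi-\phi\|_V^2$. We also see that, when $\cE$ is differentiable on $V$, \eqref{VI} says that $\cE'(\phi)\chi=(\xi,\chi)_\HH$ for all $\chi\in\dot V$.
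\end{remark}

For $v\in\cV$ and $\cE(\phi)<\infty$, define the capillary form
$$\cC(\phi;v)=\int_\D\nabla\phi\cdot D(v)\nabla\phi\,dx+\int_\Gamma\Big[\gamma\nabla_\tau\phi\cdot D(v)\nabla_\tau\phi-\Big(\frac\gamma2|\nabla_\tau\phi|^2+G(\phi)\Big){\rm div}_\tau v\Big]dS.$$

When $d=2$, we fix a thin collar $\cO=\{x-y\nn(x):x\in\Gamma,\ 0<y<y_0\}$ with coordinates $(x,y)$, where $x$ is measured by arclength. The area element is $j\,dxdy$, with $j$ smooth and positive. The derivative along the unit tangent $\tau=\tau(x)$ is $\partial_\tau=j^{-1}\partial_x$. We set
$$\|\phi\|_*=\|\phi\|_V+\|\partial_\tau\phi\|_{H^1(\cO)}+\|\phi\|_{H^2(\D\setminus\overline\cO)}+\|\phi\|_{H^2(\Gamma)},\qquad[\phi]=\|\phi\|_V^{1/2}\|\phi\|_*^{1/2}.$$
The following proposition is proved in section 6.

\begin{proposition}\label{proS}
Assume ${\bf A}_2$. There is a Borel function $\rho:\R\to[0,\infty]$, depending only on $G$ and $\lambda$, with
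\begin{equation}\label{rho}
|G(r)-G(s)|\leq(\rho(r)+\rho(s))|r-s|\qquad\text{whenever }\rho(r),\rho(s)<\infty,
\end{equation}
such that the following holds for all $\xi\in\partial\cE(\phi)$ with $m=\mean\phi\in I$.

{\rm(i)} For a suitable choice of the additive constant in $\mu$,
$$\|\mu\|_{H^1}+\|\rho(\phi)\|_\Gamma+\|\nabla_\tau\phi\|_\Gamma\leq C_m(1+\|\phi\|_V^2)(1+\|\xi\|_\HH).$$

{\rm(ii)} For all $v\in\cV$,
$$(\mu\nabla\phi,v)+(\K\nabla_\tau\phi,v)_\Gamma=(\xi,b(v,\phi))_\HH=\cC(\phi;v).$$

{\rm(iii)} $\phi\in H^2_{\rm loc}(\D)$, and $\mu+\Delta\phi$ is a subgradient of $F$ at $\phi$ a.e.\ in $\D$. For \eqref{log} this means that $|\phi|<1$ and $\mu=-\Delta\phi+F'(\phi)$ a.e.\ in $\D$.

{\rm(iv)} If $d=2$ and $\gamma>0$, then $\|\phi\|_*\leq C(\|\phi\|_V+\|\xi\|_\HH)$.
\end{proposition}

\section{The existence of martingale weak solutions}

We begin with the notion of solution. We often write $h$ for $h(u,\nabla\phi)$.

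\begin{definition}\label{defS}
A martingale weak solution of \eqref{sys}-\eqref{bc} consists of a stochastic basis, an adapted $\bS$-valued process $X=(u,\phi)$ on $[0,\infty)$ and a progressively measurable $\HH$-valued process $\xi=(-\Delta\mu,\K)$ such that, almost surely:\\
1. $X$ is weakly continuous in $\rL^2\times V$, $E(X)$ is locally bounded, $\mean\phi$ is constant, $u\in L^2_t\rH^1$ and $\xi\in L^2_t\HH$;\\
2. $\xi(t)\in\partial\cE(\phi(t))$ for a.e.\ $t$;\\
3. for all $t\geq0$, $v\in\cV$ and $\eta\in C^\infty(\overline\D)$,
\begin{align}
&(u(t)-u(0),v)+\int_0^t\big[a_0(u,v)-(u\otimes u,\nabla v)\big]ds\nonumber\\
&\qquad\qquad=\int_0^t\big[(\mu\nabla\phi,v)+(\K\nabla_\tau\phi,v)_\Gamma\big]ds+\int_0^t(v,h\,d\W),\label{eu}\\
&(\phi(t)-\phi(0),\eta)+\int_0^t\big[(\nabla\mu,\nabla\eta)+(u\cdot\nabla\phi,\eta)\big]ds=0,\label{ebulk}\\
&(\phi(t)-\phi(0),\eta)_\Gamma+\int_0^t(\K+u\cdot\nabla_\tau\phi,\eta)_\Gamma\,ds=0.\label{ewall}
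\end{align}
\end{definition}

By Proposition \ref{proS}(i), $\nabla_\tau\phi\in L^2_tL^2(\Gamma)$ even if $\gamma=0$. So all the wall terms are Lebesgue integrals. Since $\mean\phi$ is constant, \eqref{ebulk} and \eqref{ewall} together are equivalent to
\begin{equation}\label{ephi}
(\phi(t)-\phi(0),\chi)_\HH+\int_0^t(\xi+b(u,\phi),\chi)_\HH\,ds=0\qquad\text{for smooth $\chi$ with }\mean\chi=0.
\end{equation}
To get \eqref{ephi}, take $\eta=\mathcal N\chi$ in \eqref{ebulk} and $\eta=\chi$ in \eqref{ewall}. Conversely, let $\ell\in\dot H^{-1}$ be the left side of \eqref{ebulk}. Compactly supported $\chi$ in \eqref{ephi} show that $\mathcal N\ell$ is constant. Hence $\ell=0$, and \eqref{ewall} follows. Note also that \eqref{ephi} determines $\xi$ from $X$.

\begin{theorem}\label{thmE}
Let $d\in\{2,3\}$ and $\gamma\geq0$, and assume ${\bf A}_1$, ${\bf A}_2$. For every Borel probability measure $\nu$ on $\bS$, there is a martingale weak solution with initial law $\nu$. Almost surely, it satisfies
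\begin{equation}\label{EI}
E(X(t))+\int_s^t\big[a_0(u,u)+\|\xi\|_\HH^2\big]dr\leq E(X(s))+\int_s^t(u,h\,d\W)+\frac12\int_s^t\|h\|_{L_2}^2dr
\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\geq s$. For $p\geq1$, with $C$ depending only on $p$, $T$ and $h$,
\begin{equation}\label{mom}
\EE\Big[\Big(\sup_{t\leq T}E(X)+\int_0^T\big[a_0(u,u)+\|\xi\|_\HH^2\big]dt\Big)^p\,\Big|\,\cF_0\Big]\leq C\big(1+E(X(0))\big)^p.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{GQW}, $\gamma=1$, $F'=f$ and $G'(s)=s+g(s)$, and $\cE$ is $C^1$ on $V$. By Remark \ref{remVI}, every solution in the sense of \cite{GQW} satisfies Definition \ref{defS}. Conversely, item 2 is then the weak form of the formulas for $\mu$ and $\K$. Elliptic regularity \cite[Lemma A.1]{MZ05} gives $\phi\in L^2_t(H^2(\D)\times H^2(\Gamma))$, so these formulas hold a.e. We use \eqref{EI} in place of item 5 of \cite[Definition 3.1]{GQW}. As printed, that item counts the $H^2$ norm of $\phi$ as dissipation, which would exclude equilibria of positive energy when $h=0$.
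\end{remark}

Since $\|h\|_{L_2}^2\leq C(1+E)$, estimate \eqref{mom} follows from \eqref{EI} with $s=0$ by localization and the inequalities of Burkholder-Davis-Gundy and Gronwall. The rest of the proof has four parts. We run them first for $\gamma>0$. We then run them again for $\gamma=0$, using the case already proved to supply the approximations.

\medskip
{\bf Part 1. The approximate solutions.}
For $n\geq2\lambda$, let $F_n(s)=\inf_r\{F(r)+\frac n2|r-s|^2\}$ be the Moreau envelope of $F$, and define $G_n$ likewise. Then $0\leq F_n\uparrow F$, the function $F_n+\lambda s^2$ is convex, and $F_n-\frac n2s^2$ is concave. Hence $F_n'$ is $n$-Lipschitz and $|F_n'(s)|\leq Cn(1+|s|)$. The same holds for $G_n$.

Choose increasing finite dimensional spaces $U_n\subset\cV$ and $V_n\subset C^\infty(\overline\D)$, with $1\in V_n$, whose unions are dense in $\cV$ and $C^\infty(\overline\D)$ for the $C^1$ norm. Let $P_n:\rL^2\to U_n$ and $Q_n:V\to V_n$ be the orthogonal projections. Then $Q_n$ preserves the mean and does not increase $q$. As $V\subset V^0$ is compact, we can take $V_n$ so large that
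\begin{equation}\label{Qn}
|\chi-Q_n\chi|_0\leq n^{-2}\|\chi\|_V\qquad(\chi\in V).
\end{equation}
If $\gamma>0$, put $\gamma_n=\gamma$. If $\gamma=0$, choose $\gamma_n>0$ so that $\gamma_n\|\nabla_\tau\chi\|_\Gamma^2\leq n^{-1}\|\chi\|_V^2$ on $V_n$. Define $\cE_n$, $E_n$, $\cC_n$ with $(\gamma_n,F_n,G_n)$ in place of $(\gamma,F,G)$. By \eqref{Qn} and the bounds on $F_n'$, $G_n'$,
\begin{equation}\label{up}
\cE_n(Q_n\chi)\leq\cE(\chi)+Cn^{-1}(1+\|\chi\|_V^2).
\end{equation}
On the other hand,
\begin{equation}\label{low}
\chi_n\rightharpoonup\chi\text{ in }V\quad\Longrightarrow\quad\liminf\cE_n(\chi_n)\geq\cE(\chi),
\end{equation}
and this holds separately for each of the four terms of \eqref{free}. For instance, $\liminf_n\int F_n(\chi_n)\geq\int F_k(\chi)$ for every $k$, and we let $k\to\infty$.

Let $(u_0,\phi_0)$ be $\cF_0$-measurable with law $\nu$. The approximation $X_n=(u_n,\phi_n)$ starts from $(P_nu_0,Q_n\phi_0)$. We write $m_n=\mean{\phi_n}$ and $h_n=h(u_n,\nabla\phi_n)$.

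\emph{The case $\gamma>0$.} For $\phi_n\in V_n$, define $\xi_n\in\dot V_n$ by $(\xi_n,\chi)_\HH=\cE_n'(\phi_n)\chi$ for $\chi\in\dot V_n$. We seek $X_n\in U_n\times V_n$, with $m_n$ constant, such that for all $v\in U_n$ and $\chi\in\dot V_n$,
\begin{equation}\label{gal}
\left\{\begin{array}{l}
d(u_n,v)+\big[a_0(u_n,v)-(u_n\otimes u_n,\nabla v)-(\xi_n,b(v,\phi_n))_\HH\big]dt=(v,h_nd\W),\\
(\partial_t\phi_n+\xi_n+b(u_n,\phi_n),\chi)_\HH=0.
\end{array}\right.
\end{equation}
This is a stochastic differential equation with locally Lipschitz coefficients. The choice $\chi=\xi_n$ is admissible and gives
$$\frac d{dt}\cE_n(\phi_n)=-\|\xi_n\|_\HH^2-(\xi_n,b(u_n,\phi_n))_\HH.$$
The last term cancels in the sum with It\^o's formula for $\frac12\|u_n\|^2$. So \eqref{EI} holds with $E_n$. In particular, $X_n$ does not explode.

\emph{The case $\gamma=0$.} Let $(X_n,\xi_n)$ be a solution given by the first case for the data $(\gamma_n,F_n,G_n)$ and the above initial law. By Proposition \ref{proS}(ii), the force in its momentum equation is $\cC_n(\phi_n;v)$.

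In both cases, \eqref{EI} and \eqref{mom} hold with $E_n$, uniformly in $n$. Moreover, for a.e.\ $t$,
\begin{equation}\label{VIn}
\cE_n(\chi)\geq\cE_n(\phi_n)+(\xi_n,\chi-\phi_n)_\HH-2\lambda|\chi-\phi_n|_0^2\qquad(\chi\in V_n,\ \mean\chi=m_n).
\end{equation}
By \eqref{up} and \eqref{low}, the pair $(X_n(0),E_n(X_n(0)))$ converges in law to $((u_0,\phi_0),E(u_0,\phi_0))$.

\medskip
{\bf Part 2. The compactness argument.}
For $k=0,1,2,\dots$, put
$$R_n(k)=\sup_{t\leq k}E_n(X_n)+\int_0^k\big[a_0(u_n,u_n)+\|\xi_n\|_\HH^2\big]dt.$$
By \eqref{mom}, the sequence $R_n(k)+|m_n|$ is bounded in probability for each $k$. Consider the event $\{R_n(k)+|m_n|\leq R\}$ and the time interval $[0,k]$. There $X_n$ stays in a ball of $\rL^2\times V$, which is compact in $\XX$. The topology of $\XX$ on this ball is generated by $\mean\phi$ and countably many functionals $(u,v)$ and $(\phi-\mean\phi,\chi)_\HH$, with $v\in\bigcup U_n$ and $\chi\in\bigcup\dot V_n$.

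For each of these functionals and all large $n$, the drift is bounded in $L^2(0,k)$ on the event. This follows from \eqref{b} and from
$$|(\xi_n,b(v,\phi_n))_\HH|\leq C_v\|\xi_n\|_\HH\|\phi_n\|_V\quad(\gamma>0),\qquad|\cC_n(\phi_n;v)|\leq C_v\cE_n(\phi_n)\quad(\gamma=0).$$
On the same event, the stochastic integral agrees with that of $h_n1_{\{\|h_n\|_{L_2}\leq C_R\}}$, whose $C^{1/4}$ norm has bounded expectation. By the Arzel\`a-Ascoli theorem, the laws of $(X_n,\W,(R_n(k))_k)$ are tight on the Polish space
$$C([0,\infty);\XX)\times C([0,\infty);\mathcal H_0)\times\R^{\mathbb N}.$$

We pass to a subsequence and apply the Skorokhod theorem. This gives copies $(X_n,\W_n,R_n)$ which converge almost surely. Let $X=(u,\phi)$ and $\W$ be the limits of $X_n$ and $\W_n$. Since $\xi_n$ and $R_n$ are Borel functions of the path $X_n$, the copies satisfy the same equations and inequalities, for the filtration generated by $(X_n,\W_n)$; see \cite{Be}. Independence of the increments from the past is kept in the limit. So $\W$ is a cylindrical Wiener process for the augmented filtration generated by $(X,\W)$. Finally, $X(0)$ has law $\nu$, and almost surely
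\begin{equation}\label{bd}
\sup_nR_n(k)<\infty\ \text{ for all }k,\qquad E_n(X_n(0))\to E(X(0)).
\end{equation}

\medskip
{\bf Part 3. Convergence of the energies.}
Fix $T$ and a sample point at which the above convergences hold. By \eqref{bd}, $X_n(t)\rightharpoonup X(t)$ in $\rL^2\times V$ for every $t$. Hence $X$ is weakly continuous, and $E(X)$ is bounded on $[0,T]$ by \eqref{low}. Also $m_n\to m=\mean{\phi(0)}\in I$. The sequence $\xi_n$ is bounded in $L^2_t\HH$. Furthermore, $u_n\rightharpoonup u$ in $L^2_t\rH^1$ and, by interpolation, $u_n\to u$ in $L^2_t\rL^2$.

By \eqref{mass}, there are $\delta>0$ and functions $\chi_\pm$ of finite energy with means $m\pm\delta$. Let $\theta_n=|m_n-m|/\delta$. For $\chi$ of finite energy and mean $m$, and for large $n$, put
$$\mathcal R_n\chi=Q_n\big((1-\theta_n)\chi+\theta_n\chi_\pm\big),$$
with the sign of $m_n-m$. This function has mean $m_n$. By semiconvexity, \eqref{Qn} and \eqref{up},
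\begin{equation}\label{rec}
\cE_n(\mathcal R_n\chi)\leq\cE(\chi)+o(1),\qquad|\mathcal R_n\chi-\chi|_0=o(1),
\end{equation}
uniformly for $\chi$ in bounded subsets of $V$. Insert $\mathcal R_n\phi(t)$ in \eqref{VIn}. Since $\phi_n\to\phi$ uniformly in $V^0$, we get
$$\cE_n(\phi_n(t))\leq\cE(\phi(t))+o(1)(1+\|\xi_n(t)\|_\HH),$$
with $o(1)$ independent of $t\leq T$. Therefore $\limsup\int_0^T\cE_n(\phi_n)dt\leq\int_0^T\cE(\phi)dt$.

We use the following fact. If $a_n,a\geq0$, $\liminf a_n\geq a$ a.e., and $\limsup\int a_n\leq\int a<\infty$, then $a_n\to a$ in $L^1$. Indeed, $(a-a_n)^+\to0$ in $L^1$ by dominated convergence. By \eqref{low} and Fatou's lemma, this applies to each of the four terms of $\cE_n(\phi_n)$. So each of them converges in $L^1(0,T)$ to the corresponding term of $\cE(\phi)$. We apply the fact once more on $(0,T)\times\Gamma$, along subsequences for which $\phi_n\to\phi$ a.e. Altogether,
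\begin{equation}\label{strong}
\begin{gathered}
E_n(X_n)\to E(X)\text{ in }L^1_t,\qquad\phi_n\to\phi\text{ in }L^2_tV,\qquad G_n(\phi_n)\to G(\phi)\text{ in }L^1_tL^1(\Gamma),\\
\text{and, if $\gamma=0$,}\quad\gamma_n\|\nabla_\tau\phi_n\|_\Gamma^2\to0\text{ in }L^1_t.
\end{gathered}
\end{equation}

\medskip
{\bf Part 4. Identification of the limit.}
Let $\xi$ be a weak limit point of $\xi_n$ in $L^2_t\HH$. By \eqref{b} and \eqref{strong}, equation \eqref{ephi} holds for $\chi\in\bigcup\dot V_n$, and then for all smooth $\chi$ with zero mean. It determines $\int_0^t\xi\,ds$ from $X|_{[0,t]}$. Hence the whole sequence $\xi_n$ converges weakly, and $\xi$ has a progressively measurable version.

Let $\chi$ have finite energy and mean $m$. Insert $\mathcal R_n\chi$ in \eqref{VIn} and integrate in time. By \eqref{rec} and \eqref{strong},
$$\int_s^t\big[\cE(\chi)-\cE(\phi)-(\xi,\chi-\phi)_\HH+2\lambda|\chi-\phi|_0^2\big]dr\geq0\qquad(s<t).$$
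So the integrand is nonnegative at the common Lebesgue points of $\xi$ and $\cE(\phi)$. These points do not depend on $\chi$. By Remark \ref{remVI}, $\xi\in\partial\cE(\phi)$ a.e.

Next take $v\in\bigcup U_n$. If $\gamma>0$, then $b(v,\phi_n)\to b(v,\phi)$ in $L^2_t\HH$, so the force converges weakly in $L^1_t$ to $(\xi,b(v,\phi))_\HH$. If $\gamma=0$, then $\cC_n(\phi_n;v)\to\cC(\phi;v)$ in $L^1_t$ by \eqref{strong}. In both cases Proposition \ref{proS}(ii) identifies the limit with the force in \eqref{eu}. The viscous and convective terms converge by Part 3.

By ${\bf A}_1$, $h_n\to h$ in $L^2_tL_2$ almost surely. Since $h_n$ and $u_n$ are bounded in time, also $h_n^*u_n\to h^*u$ in $L^2_t\mathcal H$. By Lemma \ref{lemDGT}, the stochastic integrals in \eqref{eu} and \eqref{EI} converge in $L^2_t$, almost surely along a subsequence. This gives \eqref{eu} for a.e.\ $t$. It extends to all $t$ by continuity, and to all $v\in\cV$ by density.

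Finally, \eqref{bd}, \eqref{strong} and weak lower semicontinuity of the dissipation give \eqref{EI} for $s=0$ and a.e.\ $s$, and a.e.\ $t>s$. As $t\mapsto E(X(t))$ is lower semicontinuous, it holds for all $t\geq s$. Theorem \ref{thmE} is proved.\qed

\begin{remark}\label{remvar}
Let $\gamma>0$. Parts 2-4 apply along any subsequence, and to two sequences of solutions of \eqref{gal} driven by the same $\W$. They also apply if $(u_0,\phi_0)$ is replaced by points $x_n\in\bS$ of bounded energy which converge in $\XX$ to $x\in\bS$. The limit is then a solution starting from $x$, because convergence of the initial energies was used only for \eqref{EI} with $s=0$.
\end{remark}

\section{Pathwise solution and Markov property}

In this section $d=2$ and $\gamma>0$, and ${\bf A}_1$, ${\bf A}_2$ are in force. A solution means one in the sense of Definition \ref{defS}. No energy inequality or moment bound is assumed.

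\subsection{The pathwise solution}

\begin{theorem}\label{thmU}
On every stochastic basis and for every $\cF_0$-measurable $\bS$-valued initial datum, problem \eqref{sys}-\eqref{bc} has a solution $X$, which is unique up to indistinguishability. Almost surely, $X\in C([0,\infty);\rL^2\times V)$, and \eqref{EI} is an equality for all $0\leq s\leq t$.
\end{theorem}

We shall use the inequalities
\begin{equation}\label{GN}
\begin{gathered}
\|v\|_{L^4}^2+\|v\|_\Gamma^2\leq C\|v\|\|v\|_{H^1},\qquad\|\phi\|_{L^\infty(\Gamma)}^2\leq C\|\phi\|_\Gamma\|\phi\|_V,\\
\|\partial_\tau\phi\|_{L^\infty(\Gamma)}\leq C[\phi],\qquad\|\phi\|_{L^\infty(\D)}\leq C\|\phi\|_*.
\end{gathered}
\end{equation}
The first three are standard. The last one holds because $\|\phi\|_*$ controls the norm of $\phi$ in $H^1_yH^1_x\subset L^\infty(\cO)$. By \eqref{GN} and Proposition \ref{proS}(i), (iv), every solution satisfies
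\begin{equation}\label{Lam}
\Lambda(X):=1+[\phi]^4+\|\phi\|_*^2+\|\rho(\phi)\|_\Gamma^2+\|u\|_{L^4}^4+\|u\|_\Gamma^4\in L^1_t\quad\text{a.s.}
\end{equation}
Moreover,
\begin{equation}\label{bH}
\|b(v,\phi)\|_\HH\leq\|\phi v\|+\|v\|_\Gamma\|\partial_\tau\phi\|_{L^\infty(\Gamma)}\leq C[\phi](\|v\|_{L^4}+\|v\|_\Gamma).
\end{equation}
So $b(u,\phi)\in L^2_t\HH$, and \eqref{ephi} becomes
\begin{equation}\label{ephiH}
\partial_t\phi+\xi+b(u,\phi)=0\qquad\text{in }L^2_t\HH.
\end{equation}
The proof of Theorem \ref{thmU} has four parts.

\medskip
{\bf Part 1. The difference of two capillary forces.}
For general $F$ we have no bound on $\partial_y^2\phi$ in $L^2(\cO)$. The next lemma takes its place.

\begin{lemma}\label{lemT}
If $\|\phi\|_*<\infty$, $\chi\in H^1(\D)$ and $v\in\cV$, then
$$\Big|\int_\D\nabla\phi\cdot D(v)\nabla\chi\,dx\Big|\leq C[\phi]\,\|\chi\|_{H^1}\|v\|_{H^{3/2}}.$$
\end{lemma}

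\begin{proof}
We have $\|\nabla v\|_{L^4}\leq C\|v\|_{H^{3/2}}$. By Ladyzhenskaya's inequality,
\begin{equation}\label{L4}
\|\nabla\phi\|_{L^4(\D\setminus\cO)}+\|\partial_\tau\phi\|_{L^4(\cO)}\leq C[\phi].
\end{equation}
This settles the integral over $\D\setminus\cO$. In $\cO$, put $\alpha=\tau\cdot D(v)\tau=\tau\cdot\partial_\tau v$ and $\beta=-\tau\cdot D(v)\nn$. Since ${\rm div}\,v=0$, we have $\nn\cdot D(v)\nn=-\alpha$. The integrand is therefore
$$\alpha\,(\partial_\tau\phi\,\partial_\tau\chi-\partial_y\phi\,\partial_y\chi)+\beta\,\partial_\tau\phi\,\partial_y\chi+\beta\,\partial_y\phi\,\partial_\tau\chi.$$
The second term is handled by \eqref{L4}. For the other two, let
$$\kappa(y)=\|\nabla\phi(\cdot,y)\|_{L^2_x}^{1/2}\|\nabla\phi(\cdot,y)\|_{H^1_x}^{1/2}.$$
Up to a constant, $\kappa(y)$ bounds the $L^\infty_x$ and $H^{1/2}_x$ norms of $\partial_\tau\phi(\cdot,y)$ and $\partial_y\phi(\cdot,y)$. The Cauchy-Schwarz inequality gives $\|\kappa\|_{L^2_y}\leq C[\phi]$.

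The function $\alpha$ contains only a tangential derivative of $v$. So $\|\alpha\|_{L^\infty_yL^2_x}\leq C\|v\|_{H^{3/2}}$ by Lemma \ref{lemSob}(i). The first term thus contributes at most $C\|v\|_{H^{3/2}}\|\kappa\|_{L^2_y}\|\nabla\chi\|$.

For the third term, recall that $j\partial_\tau=\partial_x$. By Lemma \ref{lemSob}(ii), for a.e.\ $y$,
$$\Big|\int_\Gamma\beta\,\partial_y\phi\,\partial_x\chi\,dx\Big|\leq C\|\beta\,\partial_y\phi\|_{H^{1/4}_x}\|\chi\|_{H^{3/4}_x}\leq C\kappa(y)\|\beta\|_{H^{1/4}_x}\|\chi\|_{H^{3/4}_x}.$$
By Lemma \ref{lemSob}(i), $\|\beta\|_{L^4_yH^{1/4}_x}\leq C\|v\|_{H^{3/2}}$ and $\|\chi\|_{L^4_yH^{3/4}_x}\leq C\|\chi\|_{H^1}$. H\"older's inequality in $y$, with exponents $2,4,4$, finishes the proof.
\end{proof}

In 2D, the wall part of $\cC(\phi;v)$ equals $\int_\Gamma(\frac\gamma2|\partial_\tau\phi|^2-G(\phi))\,{\rm div}_\tau v\,dS$. Hence, with $\bar\phi=\phi_1-\phi_2$,
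\begin{align*}
\cC(\phi_1;v)-\cC(\phi_2;v)&=\int_\D\nabla(\phi_1+\phi_2)\cdot D(v)\nabla\bar\phi\,dx\\
&\quad+\int_\Gamma\Big(\frac\gamma2\partial_\tau(\phi_1+\phi_2)\partial_\tau\bar\phi-G(\phi_1)+G(\phi_2)\Big){\rm div}_\tau v\,dS.
\end{align*}
We have $\|{\rm div}_\tau v\|_\Gamma\leq C\|v\|_{H^{3/2}}$. So Lemma \ref{lemT}, \eqref{GN} and \eqref{rho} give
\begin{equation}\label{dC}
|\cC(\phi_1;v)-\cC(\phi_2;v)|\leq C\sum_{i=1,2}\Big([\phi_i]\|\bar\phi\|_V+\|\rho(\phi_i)\|_\Gamma\|\bar\phi\|_{L^\infty(\Gamma)}\Big)\|v\|_{H^{3/2}}.
\end{equation}

\medskip
{\bf Part 2. Pathwise uniqueness.}
Let $X_1,X_2$ be two solutions on the same basis with $X_1(0)=X_2(0)$. A bar denotes the difference of the corresponding quantities. Note that $\mean{\bar\phi}=0$. Fix $T>0$ and $\eps\in(0,1)$, and define the stopping times
$$\sigma=T\wedge\inf\{t:X_1(t)\neq X_2(t)\},\qquad\sigma'=T\wedge\inf\Big\{t\geq\sigma:\int_\sigma^t(\Lambda(X_1)+\Lambda(X_2))ds\geq\eps\Big\}.$$
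The paths are continuous in $\XX$, so $X_1(\sigma)=X_2(\sigma)$. By \eqref{Lam}, $\sigma'>\sigma$ a.s.\ on $\{\sigma<T\}$. It therefore suffices to prove that $X_1=X_2$ on $[\sigma,\sigma']$ for one value of $\eps$.

In this part, all time norms are taken over $[\sigma,\sigma']$, whose length is at most $\eps$. The constants are deterministic and independent of $\eps$. Consider the a.s.\ finite quantities
$$M=\|\bar\phi\|_{L^\infty\HH}+\|\bar\phi\|_{L^2V},\qquad N=\|\bar u\|_{L^2\rL^2}+\|\bar u\|_{L^{4/3}L^2(\Gamma)}.$$
By \eqref{GN}, $\|\bar\phi\|_{L^4L^\infty(\Gamma)}\leq CM$.

{\bf Step 1.} \emph{The phase parameter.} Add \eqref{VI} for $(\phi,\chi)=(\phi_1,\phi_2)$ and for $(\phi_2,\phi_1)$. With \eqref{ehr}, this gives
$$(\bar\xi,\bar\phi)_\HH\geq q(\bar\phi)-2\lambda|\bar\phi|_0^2\geq\tfrac12\|\bar\phi\|_V^2-C\|\bar\phi\|_\HH^2.$$
By \eqref{ephiH}, $\partial_t\bar\phi+\bar\xi+b(\bar u,\phi_1)+b(u_2,\bar\phi)=0$. Taking the product with $\bar\phi$ in $\HH$ and using \eqref{GN}, we find
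\begin{align*}
\frac d{dt}\|\bar\phi\|_\HH^2+\|\bar\phi\|_V^2&\leq C\Big(\|\bar\phi\|_\HH+\|\phi_1\|_*\|\bar u\|+[\phi_1]\|\bar u\|_\Gamma+\|u_2\|_{L^4}\|\bar\phi\|_V\Big)\|\bar\phi\|_\HH\\
&\quad+C\|u_2\|_\Gamma\|\bar\phi\|_V\|\bar\phi\|_{L^\infty(\Gamma)}.
\end{align*}
By the definition of $\sigma'$, the $L^2$ norm in time of $\|\phi_1\|_*$ is at most $\eps^{1/2}$. The $L^4$ norms in time of $[\phi_1]$, $\|u_2\|_{L^4}$ and $\|u_2\|_\Gamma$ are at most $\eps^{1/4}$. Integration and H\"older's inequality give $M^2\leq C\eps^{1/4}M(M+N)$. Thus
\begin{equation}\label{M}
M\leq C\eps^{1/4}(M+N).
\end{equation}

{\bf Step 2.} \emph{The noise.} Let $Z$ solve the linear equation
$$dZ+A_0Z\,dt=1_{(\sigma,\sigma']}\bar h\,d\W,\qquad Z(0)=0.$$
Then $Z=0$ up to time $\sigma$. Put $Y=\|Z\|_{L^\infty\rL^2}+\|Z\|_{L^2\rH^1}$. It\^o's formula, the Burkholder-Davis-Gundy inequality and ${\bf A}_1$ give
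\begin{equation}\label{Y}
\EE Y^2\leq C\,\EE\int_\sigma^{\sigma'}(\|\bar u\|^2+\|\nabla\bar\phi\|^2)dt\leq C\,\EE(M+N)^2.
\end{equation}
The middle integral is at most $C\eps$ by the definition of $\sigma'$, so $\EE Y^2<\infty$. By \eqref{GN}, $\|Z\|_{L^4L^2(\Gamma)}\leq CY$. Hence
\begin{equation}\label{Z}
\|Z\|_{L^2\rL^2}+\|Z\|_{L^{4/3}L^2(\Gamma)}\leq C\eps^{1/2}Y.
\end{equation}

{\bf Step 3.} \emph{The velocity.} By \eqref{eu} and Proposition \ref{proS}(ii), for almost every sample point the function $w=\bar u-Z$ solves $\partial_tw+A_0w=\ell$ on $[\sigma,\sigma']$ with $w(\sigma)=0$, where
$$\ell(v)=(u_1\otimes\bar u+\bar u\otimes u_2,\nabla v)+\cC(\phi_1;v)-\cC(\phi_2;v).$$
By \eqref{dC} and the embedding $H^{1/2}(\D)\subset L^4(\D)$,
$$\|\ell\|_{(\rH^{3/2})'}\leq C\sum_{i=1,2}\Big(\|u_i\|_{L^4}\|\bar u\|+[\phi_i]\|\bar\phi\|_V+\|\rho(\phi_i)\|_\Gamma\|\bar\phi\|_{L^\infty(\Gamma)}\Big).$$
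Each product has one factor in $L^4$ and one in $L^2$ in time. So $\|\ell\|_{L^{4/3}(\rH^{3/2})'}\leq C\eps^{1/4}(M+N)$. Proposition \ref{proStokes} bounds $w$ in $L^2\rL^2\cap L^{4/3}L^2(\Gamma)$ by this norm of $\ell$. Together with \eqref{Z},
\begin{equation}\label{N}
N\leq C\eps^{1/4}(M+N)+C\eps^{1/2}Y.
\end{equation}

For small $\eps$, \eqref{M} and \eqref{N} give $M+N\leq C\eps^{1/2}Y$. Then \eqref{Y} yields $\EE Y^2\leq C\eps\,\EE Y^2$. For small $\eps$ this forces $Y=0$, and so $M=N=0$. Uniqueness is proved.

\medskip
{\bf Part 3. Existence on a given basis.}
Solve \eqref{gal} on the given basis. Take any two subsequences of $X_n$. By Remark \ref{remvar}, their joint laws are tight. Each limit point is the law of two solutions with the same basis and the same initial datum. By Part 2, it is supported on the diagonal. Lemma \ref{lemGK} shows that
\begin{equation}\label{conv}
X_n\to X\quad\text{in probability in }C([0,\infty);\XX).
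\end{equation}
The limit $X$ is adapted, and $(X,\W)$ has the law of a limit constructed in section 3. So $X$ is a solution on the given basis.

\medskip
{\bf Part 4. The energy equality.}
By \eqref{bH}, equation \eqref{eu} extends to all $v\in\rH^1$. Let $\Pi_k$ be the projection on the first $k$ eigenfunctions of $A_0$. Almost surely, $\Pi_ku\to u$ in $L^2_t\rH^1$, with a bound in $L^\infty_t\rL^2$. By \eqref{GN}, the convergence also holds in $L^4_tL^4(\D)\cap L^4_tL^2(\Gamma)$. By \eqref{bH}, $b(\Pi_ku,\phi)\to b(u,\phi)$ in $L^2_t\HH$. We can thus let $k\to\infty$ in It\^o's formula for $\|\Pi_ku\|^2$; the stochastic integrals converge locally uniformly in probability. We obtain, a.s.\ for all $t$,
\begin{equation}\label{kin}
\frac12\|u(t)\|^2-\frac12\|u(0)\|^2=\int_0^t\Big[(\xi,b(u,\phi))_\HH-a_0(u,u)+\frac12\|h\|_{L_2}^2\Big]ds+\int_0^t(u,h\,d\W).
\end{equation}

Let $m=\mean\phi$. Put $\Psi(z)=\cE(m+z)+c\|z\|_\HH^2$ on $\dot V$, and $\Psi=\infty$ on $\HH\setminus\dot V$. By \eqref{ehr}, for large $c$ this function is convex and lower semicontinuous on $\HH$. By \eqref{VI}, $\xi+2c(\phi-m)$ is a subgradient of $\Psi$ at $\phi-m$. Lemma \ref{lemB} and \eqref{ephiH} show that $\cE(\phi)$ is absolutely continuous, with derivative $-\|\xi\|_\HH^2-(\xi,b(u,\phi))_\HH$. Adding \eqref{kin} gives the energy equality.

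In particular, $\|u\|$ and $\cE(\phi)$ are continuous in time. Each term of $\cE(\phi)$ is lower semicontinuous in time, so each is continuous. Thus $\|\phi\|_V$ is continuous, and the weak continuity of $X$ becomes strong continuity. Theorem \ref{thmU} is proved.\qed

\subsection{The Markov property}

By uniqueness and \eqref{conv}, every solution is the limit of the Galerkin approximations on its own basis. Hence all solutions starting from $x\in\bS$ have the same law $\cP_x$ on $C([0,\infty);\XX)$.

\begin{theorem}\label{thmM}
The map $x\mapsto\cP_x$ is Borel. It is weakly continuous on each set $\{x\in\bS:E(x)\leq R\}$ with the topology of $\XX$. For every solution $X$, every a.s.\ finite stopping time $\sigma$ and every bounded Borel function $\Phi$ on $C([0,\infty);\XX)$,
\begin{equation}\label{SM}
\EE\big[\Phi(X(\sigma+\cdot))\,\big|\,\cF_\sigma\big]=\int\Phi\,d\cP_{X(\sigma)}\qquad\text{a.s.}
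\end{equation}
\end{theorem}

\begin{proof}
Let $\cP^n_x$ be the law of the solution of \eqref{gal} associated with $x$. It is Borel in $x$, and $\cP^n_x\to\cP_x$ weakly by \eqref{conv}. So $\cP_x$ is Borel in $x$.

For the finite dimensional equation \eqref{gal}, we have $\EE[\Phi(X_n)|\cF_0]=\int\Phi\,d\cP^n_{X(0)}$. Letting $n\to\infty$ gives \eqref{SM} for $\sigma=0$ and continuous $\Phi$. The monotone class theorem extends this to Borel $\Phi$. For general $\sigma$, the process $X(\sigma+\cdot)$ satisfies Definition \ref{defS} with the filtration $\{\cF_{\sigma+t}\}$ and the Wiener process $\W(\sigma+\cdot)-\W(\sigma)$. The case $\sigma=0$, applied to this solution, is \eqref{SM}.

Finally, let $x_k\to x\in\bS$ with $E(x_k)\leq R$. Choose $n_k\uparrow\infty$ such that the Prokhorov distance between $\cP^{n_k}_{x_k}$ and $\cP_{x_k}$ is at most $1/k$. By Remark \ref{remvar}, the sequence $\cP^{n_k}_{x_k}$ is tight, and its only limit point is $\cP_x$. Hence $\cP_{x_k}\to\cP_x$.
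\end{proof}

\section{Appendix}

We list the known results used in the paper.

\begin{lemma}{\rm\cite{BdV}}\label{lemReg}
Let $g\in L^2(\D)^d$ and $\eta\in H^{1/2}(\Gamma)^d$. If $v\in\rH^1$ and $a_0(v,z)=(g,z)+(\eta,z)_\Gamma$ for all $z\in\rH^1$, then $\|v\|_{H^2}\leq C(\|g\|+\|\eta\|_{H^{1/2}(\Gamma)})$.
\end{lemma}

\begin{lemma}{\rm\cite[Theorem 6.1.6]{BL}}\label{lemMik}
Let $Y_0,Y_1$ be Hilbert spaces, and let $S\in C^1(\R;\mathcal L(Y_0,Y_1))$ satisfy $\sup_r(\|S(r)\|+\|rS'(r)\|)<\infty$. Then the Fourier multiplier with symbol $S$ is bounded from $L^p(\R;Y_0)$ to $L^p(\R;Y_1)$ for $1<p<\infty$.
\end{lemma}

\begin{lemma}\label{lemSob}
Let $d=2$.\\
{\rm(i)} $H^{3/2}(\cO)\subset L^\infty_yH^1_x$, and $H^s(\cO)\subset L^4_yH^{s-1/4}_x$ for $s\geq1/4$.\\
{\rm(ii)} $\|ac\|_{H^{1/4}(\Gamma)}\leq C(\|a\|_{L^\infty(\Gamma)}+\|a\|_{H^{1/2}(\Gamma)})\|c\|_{H^{1/4}(\Gamma)}$.
\end{lemma}

The first embedding in (i) is the trace theorem. The second follows from $H^s\subset H^{1/4}_yH^{s-1/4}_x$ and the one dimensional embedding $H^{1/4}\subset L^4$. For (ii), the Gagliardo seminorm gives the bound $C(\|a\|_{L^\infty}\|c\|_{H^{1/4}}+\|a\|_{B^{1/4}_{4,2}}\|c\|_{L^4})$, and $H^{1/2}\subset B^{1/4}_{4,2}$ in one dimension; see \cite[Chapter 6]{BL}.

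\begin{lemma}{\rm\cite[Lemme 3.3]{Br}}\label{lemB}
Let $\Psi$ be proper, convex and lower semicontinuous on a Hilbert space $Y$. Suppose that $z\in H^1(0,T;Y)$, $g\in L^2(0,T;Y)$ and $g\in\partial\Psi(z)$ a.e. Then $\Psi(z)$ is absolutely continuous on $[0,T]$, with derivative $(g,z')_Y$.
\end{lemma}

\begin{lemma}{\rm\cite[Lemma 2.1]{DGT}}\label{lemDGT}
On one probability space, let $\W_n,\W$ be cylindrical Wiener processes, and let $g_n,g$ be predictable for the respective filtrations. Suppose that, in probability, $\W_n\to\W$ in $C([0,T];\mathcal H_0)$ and $g_n\to g$ in $L^2_tL_2(\mathcal H;Y)$, where $Y$ is a separable Hilbert space. Then $\int_0^\cdot g_nd\W_n\to\int_0^\cdot g\,d\W$ in probability in $L^2_tY$.
\end{lemma}

\begin{lemma}{\rm\cite[Lemma 1.1]{GyK}}\label{lemGK}
A sequence of random elements of a Polish space converges in probability if and only if, for any two subsequences, the joint laws have a weak limit point supported on the diagonal.
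\end{lemma}

\section{Auxiliary results}

The two results of this section are deterministic and do not depend on sections 3 and 4.

\begin{proof}[Proof of Proposition \ref{proS}]
Put $L=(1+\|\phi\|_V^2)(1+\|\xi\|_\HH)$. Let $a_F$ and $a_G$ be subgradients at $0$ of $F+\lambda s^2$ and $G+\lambda s^2$, and set
$$F^c(s)=F(s)+\lambda s^2-F(0)-a_Fs,\qquad G^c(s)=G(s)+\lambda s^2-G(0)-a_Gs.$$
These functions are strictly convex, vanish at $0$ and are at least $\frac\lambda2s^2$. Define
$$\rho(s)=\inf\{|r|:r\in\partial G^c(s)\}+|a_G|+\lambda|s|,\qquad\inf\emptyset=\infty.$$
Then \eqref{rho} follows from the convexity of $G^c$.

{\bf Step 1.} \emph{The constant in $\mu$.} Normalize $\mean\mu=0$ for the moment. The function
$$J(\chi)=\cE(\chi)-\cE(\phi)-(\mu,\chi-\phi)-(\K,\chi-\phi)_\Gamma-\tfrac12q(\chi-\phi)+\lambda|\chi-\phi|_0^2$$
is convex on $V$ and nonnegative where $\mean\chi=m$. If $\mean{\chi'}<m<\mean\chi$, convexity gives
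$$\frac{J(\chi')}{\mean{\chi'}-m}\leq\frac{J(\chi)}{\mean\chi-m}.$$
By \eqref{mass}, there are functions $\chi_\pm$, depending only on $m$, with means $m\pm\delta$ and $J(\chi_\pm)\leq C_mL$. So some number $c$ with $|c|\leq C_mL$ separates the two sides. Thus $J(\chi)\geq c(\mean\chi-m)$ on $V$.

Replace $\mu$ by $\mu+c/|\D|$. Then $\|\mu\|_{H^1}\leq C_mL$. Put $\tilde\mu=\mu+2\lambda\phi-a_F$ and $\tilde\K=\K+2\lambda\phi-a_G$. The last inequality for $J$ says that, for all $\chi\in V$,
\begin{equation}\label{VI2}
\begin{split}
\int_\D(F^c(\chi)-F^c(\phi))dx&+\int_\Gamma(G^c(\chi)-G^c(\phi))dS+q(\phi,\chi-\phi)\\
&\geq(\tilde\mu,\chi-\phi)+(\tilde\K,\chi-\phi)_\Gamma.
\end{split}
\end{equation}

{\bf Step 2.} \emph{The wall potential.} Let $\beta_\eps$ be the Yosida approximation of $\partial G^c$. It is Lipschitz and nondecreasing, and $\beta_\eps(s)\in\partial G^c(s-\eps\beta_\eps(s))$. Also $0\leq\eps\beta_\eps(s)\leq s$ for $s\geq0$. Let $w\in H^2\cap H^1_0(\D)$ solve $-\Delta w=|\tilde\mu|$. Then $w\geq0$ and $\|\partial_\nn w\|_\Gamma\leq C\|\tilde\mu\|$. In \eqref{VI2}, take
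$$\chi=\phi-\eps\zeta,\qquad\zeta=\beta_\eps((\phi-w)^+)\in V.$$
In $\D$, the value of $\chi$ lies between $0$ and $\phi$, so $F^c(\chi)\leq F^c(\phi)$. On $\Gamma$ we have $\zeta=\beta_\eps(\phi^+)$, so $G^c(\chi)\leq G^c(\phi)-\eps\zeta^2$. Hence
$$\|\zeta\|_\Gamma^2+q(\phi,\zeta)\leq(\tilde\mu,\zeta)+(\tilde\K,\zeta)_\Gamma.$$
Since $\zeta$ is a nondecreasing function of $\phi-w$,
$$q(\phi,\zeta)\geq q(w,\zeta)=(|\tilde\mu|,\zeta)+(\partial_\nn w,\zeta)_\Gamma.$$
As $\zeta\geq0$, we get $\|\zeta\|_\Gamma\leq\|\tilde\K\|_\Gamma+C\|\tilde\mu\|$. The negative part of $\phi$ is treated symmetrically. As $\eps\downarrow0$, $|\beta_\eps(s)|$ increases to $\inf\{|r|:r\in\partial G^c(s)\}$. Therefore
\begin{equation}\label{gb}
\big\|\inf\{|r|:r\in\partial G^c(\phi)\}\big\|_\Gamma\leq C(\|\tilde\mu\|+\|\tilde\K\|_\Gamma),
\end{equation}
where $C$ depends only on $\D$. This proves (i) when $\gamma>0$.

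{\bf Step 3.} \emph{The tangential gradient for $\gamma=0$.} We use Rellich's identity. By \eqref{VI2}, $\phi$ is the unique minimizer on $H^1(\D)$ of
$$\frac12\|\nabla\chi\|^2+\int_\D F^c(\chi)dx+\int_\Gamma G^c(\chi)dS-(\tilde\mu,\chi)-(\tilde\K,\chi)_\Gamma.$$
Replace $F^c,G^c$ by their Moreau envelopes $F^c_k,G^c_k$, which are at least $\frac\lambda4s^2$ for $k\geq\lambda$. Replace $\tilde\K$ by smooth functions $\tilde\K_k\to\tilde\K$ in $L^2(\Gamma)$. The minimizers $\phi_k$ lie in $H^2(\D)$ and solve
$$-\Delta\phi_k+(F^c_k)'(\phi_k)=\tilde\mu,\qquad\partial_\nn\phi_k+(G^c_k)'(\phi_k)=\tilde\K_k.$$
Let $L_k=\|\tilde\mu\|+\|\tilde\K_k\|_\Gamma$. Comparison with $\chi=0$ gives $\|\phi_k\|_{H^1}^2+\int_\D F_k^c(\phi_k)dx\leq CL_k^2$. Since the envelopes increase to $F^c$ and $G^c$, each weak limit point of $\phi_k$ minimizes the original functional. So $\phi_k\rightharpoonup\phi$ in $H^1(\D)$.

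Estimate \eqref{gb}, applied to $\phi_k$, gives $\|\partial_\nn\phi_k\|_\Gamma\leq CL_k$. Let $\vartheta$ be a smooth vector field equal to $\nn$ on $\Gamma$. Multiplying the equation by $\vartheta\cdot\nabla\phi_k$, we obtain
\begin{align*}
\int_\Gamma\Big(\frac12|\nabla_\tau\phi_k|^2+F^c_k(\phi_k)\Big)dS&=\frac12\|\partial_\nn\phi_k\|_\Gamma^2+\int_\D\Big(\frac12|\nabla\phi_k|^2+F_k^c(\phi_k)\Big){\rm div}\,\vartheta\,dx\\
&\quad+\int_\D\big(\tilde\mu\,\vartheta\cdot\nabla\phi_k-\nabla\phi_k\cdot D(\vartheta)\nabla\phi_k\big)dx\leq CL_k^2.
\end{align*}
Letting $k\to\infty$ completes the proof of (i).

{\bf Step 4.} \emph{The first inner variation.} Let $\Phi_s$ be the flow of $v\in\cV$, and put $\phi_s=\phi\circ\Phi_s$. The flow preserves $\Gamma$ and the Lebesgue measure on $\D$. So $\mean{\phi_s}=m$, and $\int_\D F(\phi_s)dx$ does not depend on $s$. In the other three terms of $\cE(\phi_s)$ we change variables. The dependence on $s$ then moves to smooth coefficients of $\nabla\phi\otimes\nabla\phi$, $\gamma\nabla_\tau\phi\otimes\nabla_\tau\phi$ and $G(\phi)$. Hence $s\mapsto\cE(\phi_s)$ is smooth. Its derivative at $0$ is $\cC(\phi;v)$, because $\nabla\Phi_s={\rm Id}+s\nabla v+O(s^2)$ and the Jacobian of $\Phi_s|_\Gamma$ is $1+s\,{\rm div}_\tau v+O(s^2)$.

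By (i), $\phi|_\Gamma\in H^1(\Gamma)$. So $(\phi_s-\phi)/s\to b(v,\phi)$ in $V^0$. Thus \eqref{VI} gives
$$s\,\cC(\phi;v)\geq s\,(\xi,b(v,\phi))_\HH+o(|s|)$$
for both signs of $s$. This proves (ii).

{\bf Step 5.} \emph{The second inner variation.} Suppose either that $v\in\cV$ has compact support, or that $d=2$, $\gamma>0$ and $v=\tau$ on $\Gamma$. In both cases $\Phi_s|_\Gamma$ is an isometry, and $|\chi\circ\Phi_s-\chi|_0\leq C|s|\|\chi\|_V$ for $\chi\in V$. Now only the bulk Dirichlet integral depends on $s$. So for $|s|\leq1$,
$$\cE(\phi_s)+\cE(\phi_{-s})-2\cE(\phi)\leq Cs^2\|\nabla\phi\|^2.$$
Put $\delta_s=\phi_s-\phi\in\dot V$, and note that $\delta_s+\delta_{-s}=\delta_s-\delta_s\circ\Phi_{-s}$. Adding \eqref{VI} for $\chi=\phi_s$ and $\chi=\phi_{-s}$, we get
$$\tfrac12\|\delta_s\|_V^2\leq Cs^2\|\phi\|_V^2-(\xi,\delta_s-\delta_s\circ\Phi_{-s})_\HH\leq Cs^2\|\phi\|_V^2+C|s|\|\xi\|_\HH\|\delta_s\|_V.$$
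Therefore $\delta_s/s$ is bounded in $V$, and
\begin{equation}\label{tan}
\|v\cdot\nabla\phi\|_V\leq C_v(\|\phi\|_V+\|\xi\|_\HH).
\end{equation}

Near any point of $\D$, each constant vector agrees with a compactly supported field in $\cV$. So \eqref{tan} bounds $\phi$ in $H^2$ on compact subsets of $\D$. If $d=2$ and $\gamma>0$, take also $v=\nabla^\perp\theta({\rm dist}(\cdot,\Gamma))$, where $\theta$ is smooth, $\theta(y)=y$ for $y\leq y_0$, and $\theta$ is constant for $y\geq2y_0$. With the appropriate orientation, $v=\tau$ in $\overline\cO$. Then \eqref{tan} bounds $\partial_\tau\phi$ in $H^1(\cO)$ and in $H^1(\Gamma)$. This proves (iv).

Finally, take $\chi=\phi+\zeta(r-\phi)$ in \eqref{VI2}, where $r\in I\cap\mathbb Q$, $\zeta\in C_c^\infty(\D)$ and $0\leq\zeta\leq1$. By convexity,
$$\int_\D\zeta\big[F^c(r)-F^c(\phi)-(\tilde\mu+\Delta\phi)(r-\phi)\big]dx\geq0.$$
Hence $\tilde\mu+\Delta\phi\in\partial F^c(\phi)$ a.e., which is (iii).
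\end{proof}

The second result concerns the Stokes system with the Navier boundary condition. For a force in $L^{4/3}_t(\rH^{3/2})'$, maximal regularity alone gives a solution in $L^{4/3}_tH^{1/2}$, a space with no trace on $\Gamma$. The trace can nevertheless be estimated.

\begin{proposition}\label{proStokes}
Let $d=2$, $\ell\in L^{4/3}(0,T;(\rH^{3/2})')$ and $w\in L^2(0,T;\rH^1)$. Suppose that
$$(w(t),v)+\int_0^ta_0(w,v)ds=\int_0^t\ell(v)ds\qquad\text{for all }v\in\cV,\ t\in[0,T].$$
Then, with $C$ independent of $T$,
$$\|w\|_{L^2(0,T;\rL^2)}+\|w\|_{L^{4/3}(0,T;L^2(\Gamma))}\leq C\|\ell\|_{L^{4/3}(0,T;(\rH^{3/2})')}.$$
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The resolvent.} We complexify all spaces. For $r\in\R$ and $\eta\in H^{-1/2}(\Gamma)^2$, let $v=S(r)\eta\in\rH^1$ be the solution of
$$ir(v,z)+a_0(v,z)=(\eta,z)_\Gamma\qquad(z\in\rH^1).$$
Put $\omega=(1+|r|)^{1/2}$ and $B=\omega+(-\Delta_\tau)^{1/2}$, acting componentwise on $L^2(\Gamma)^2$. The trace theorem and the inequality $\|v\|_\Gamma^2\leq C\|v\|\|v\|_{H^1}$ give
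$$\|B^{1/2}v\|_\Gamma\leq C(\|v\|_{H^1}+\omega\|v\|).$$
Take $z=v$ and consider real and imaginary parts. We find
\begin{equation}\label{r1}
\|v\|_{H^1}+\omega\|v\|\leq C\|B^{-1/2}\eta\|_\Gamma.
\end{equation}
Since $B\geq\omega$, Lemma \ref{lemReg} and \eqref{r1} give, for $\eta\in H^{1/2}(\Gamma)^2$,
\begin{equation}\label{r2}
\|v\|_{H^2}\leq C(\omega^2\|v\|+\|\eta\|_{H^{1/2}(\Gamma)})\leq C\|B^{1/2}\eta\|_\Gamma.
\end{equation}
Complex interpolation midway between the norms $\|B^{-1/2}\cdot\|_\Gamma$ and $\|B^{1/2}\cdot\|_\Gamma$ gives exactly $\|\cdot\|_\Gamma$. Hence $\|S(r)\eta\|_{H^{3/2}}\leq C\|\eta\|_\Gamma$, uniformly in $r$.

By the resolvent identity, $S'(r)=-i(ir+A_0)^{-1}S(r)$. Let $z=rS'(r)\eta$. The spectral theorem, Lemma \ref{lemReg} and \eqref{r1} give
$$\|z\|_{H^1}\leq C\|v\|_{H^1}\leq C\omega^{-1/2}\|\eta\|_\Gamma,\qquad\|z\|_{H^2}\leq C\|A_0z\|\leq C|r|\|v\|\leq C\omega^{1/2}\|\eta\|_\Gamma.$$
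So $\|z\|_{H^{3/2}}\leq C\|\eta\|_\Gamma$. By Lemma \ref{lemMik}, $S$ is a bounded multiplier from $L^4(\R;L^2(\Gamma)^2)$ to $L^4(\R;\rH^{3/2})$.

{\bf Step 2.} \emph{Duality.} Let $g\in C_c^\infty((0,T);\rL^2)$ and $\eta\in C_c^\infty((0,T);H^{1/2}(\Gamma)^2)$ be real. Define $v=v_1+v_2$ on $\R$ through the Fourier transform in time:
$$\hat v_1(r)=(A_0-ir)^{-1}\hat g(r),\qquad\hat v_2(r)=S(-r)\hat\eta(r).$$
By \eqref{r2}, $v\in H^k(\R;\rH^2)$ for all $k$. It is real and solves the backward problem
$$-(\partial_tv,z)+a_0(v,z)=(g,z)+(\eta,z)_\Gamma\qquad(z\in\rH^1).$$
For $t\geq T$, the function $\|v(t)\|$ is nondecreasing and square integrable. So $v(T)=0$.

By Plancherel's theorem, the norm of $v_1$ in $L^2(\R;D(A_0))\cap H^1(\R;\rL^2)$ is at most $C\|g\|_{L^2\rL^2}$. This space embeds in $L^2\rH^2\cap L^\infty\rH^1\subset L^4\rH^{3/2}$. Together with Step 1,
$$\|v\|_{L^4(\R;\rH^{3/2})}\leq C\big(\|g\|_{L^2\rL^2}+\|\eta\|_{L^4L^2(\Gamma)}\big).$$
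By density of $\cV$ in $\rH^{3/2}$, we have $w\in W^{1,4/3}(0,T;(\rH^{3/2})')$ and $w(0)=0$. So we may test the equation for $w$ with $v$. This gives
$$\int_0^T\big[(w,g)+(w,\eta)_\Gamma\big]dt=\int_0^T\ell(v)dt\leq C\|\ell\|_{L^{4/3}(\rH^{3/2})'}\big(\|g\|_{L^2\rL^2}+\|\eta\|_{L^4L^2(\Gamma)}\big).$$
The pairs $(g,\eta)$ are dense in $L^2\rL^2\times L^4L^2(\Gamma)^2$, and the result follows.
\end{proof}

\end{document}
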